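# Negative differential conductance of two quantum dots at arbitrary coupling and Coulomb interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The current through two Hubbard dots in series is derived at large bias with a proved error bound, to all orders in the interaction and tunnel couplings and at any temperature, including zero. For equal charging energies, negative differential conductance is shown to occur if and only if the interaction is non-zero, whatever the other parameters. It is also shown that no interaction can raise the saturation current above its non-interacting resonant value.

---

Two quantum dots in series form the simplest conductor in which coherent tunnelling competes with charging, and their resonant current peaks have long been resolved experimentally [1]. Pals and MacKinnon [2] treated this system by decoupling the equations of motion of the Hubbard model. They found negative differential conductance (NDC) in a numerical example and concluded that it is likely to occur. They also gave the shape of the current peak, but only for non-interacting levels.

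Wunsch *et al.* [3] showed that NDC can result from a bias-dependent renormalisation of the levels. That mechanism is the one at work below. Their calculation is of first order in the level width $\Gamma$ and requires a temperature $T\gg\Gamma$. Pedersen *et al.* [4] included higher-order processes numerically, and observed that first-order theory can predict NDC even without interaction, where none exists. Recent work offers better decouplings [5] and accurate numerical solvers [6]. Exact solutions are known at infinite bias [7–9], but these do not determine whether the saturation current is approached from above or below. Mathematical constructions of the steady state at finite bias and fixed coupling require a weak interaction [10].

In this paper the approach to saturation is determined with no restriction on the interaction, the couplings or the temperature. This gives the current, equation (14), a proof of NDC, equation (20), and a sharp bound on the peak height, equation (22). To my knowledge these three results are new.

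## I. Method

The dots are described by

$$H=H_0+V\sum_\sigma(c^\dagger_{1\sigma}c_{2\sigma}+{\rm H.c.}),\qquad H_0=\sum_{j\sigma}\epsilon_{j\sigma}n_{j\sigma}+\sum_jU_jn_{j\uparrow}n_{j\downarrow}, \tag{1}$$

with $V\neq0$ and $\hbar=e=k_B=1$. A Zeeman splitting common to both dots is allowed, so that $\Delta=\epsilon_{1\sigma}-\epsilon_{2\sigma}$ is independent of spin. The general arguments use only the fact that $H_0$ conserves the dot charges $N_1$ and $N_2$.

Dot $j$ is coupled to a wide-band reservoir with $(\Gamma_1,\Gamma_2)=(\Gamma_L,\Gamma_R)$, both positive, and $(\mu_1,\mu_2)=(\mu_L,\mu_R)$. As in Ref. [2], the levels do not move with the bias. Put

$$\Gamma=\Gamma_L+\Gamma_R,\qquad W=\min(\mu_L,-\mu_R),\qquad \mathcal R=W^{-3/2}\ln W .$$

Error estimates refer to large $W$, with $\Gamma$ as the unit of energy. Their constants depend on $H$, $\Gamma_j$ and $T$, but not on the chemical potentials, the time or the initial state.

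At $t=0$ the reservoirs are in equilibrium and the dots are in an arbitrary even state. A *steady state* $\bar\rho$ means any limit point, as $t\to\infty$, of the time-averaged density matrix of the dots. Uniqueness is not assumed. The current is $J={\rm Tr}\,\bar\rho I$, where $I=iV\sum_\sigma(c^\dagger_{1\sigma}c_{2\sigma}-{\rm H.c.})$.

Wide-band reservoirs are described exactly by input–output theory [11]. Suppressing the indices $j\sigma$,

$$\dot c=-i[c,H]-\tfrac12\Gamma_jc-i\sqrt{\Gamma_j}\,b=-i[c,H]+\tfrac12\Gamma_jc-i\sqrt{\Gamma_j}\,b^{\rm out}. \tag{2}$$

Here $b(t)=(2\pi)^{-1/2}\int d\omega\,e^{-i\omega t}b_\omega$ is the free incoming field and $b^{\rm out}=b-i\sqrt{\Gamma_j}\,c$. The anticommutation relations give $\|\int\phi(s)b(s)ds\|=\|\phi\|_2$. By causality, an odd dot operator $X(t)$ anticommutes with $b(s)$ for $s$ outside $[0,t]$, and with $b^{\rm out}(s)$ for $0<s<t$. Hence

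$$\{X(t),b(s)\}=i\sqrt{\Gamma_j}\,\{X(t),c(s)\}\qquad(0<s<t). \tag{3}$$

Let $f$ be the Fermi function, and define $w_j(\omega)=f(\omega-\mu_j)-f(\omega-\Lambda_j)$ with $\Lambda_j=\Lambda\,{\rm sgn}\,\mu_j$. The left and right reservoirs are given the occupations $1+w_1$ and $w_2$. This makes all terms below finite. The Fermi distributions are recovered as $\Lambda\to\infty$, and no constant will depend on $\Lambda$.

Let $A$ be an even Hermitian dot operator and put $X=[c^\dagger,A]$. Tunnelling contributes $i\sqrt{\Gamma_j}X\psi+{\rm H.c.}$ to $\dot A$, where $\psi=(b+b^{\rm out})/2$. For the left reservoir, write $X\psi=-\psi X$. The terms not containing $b$ then combine with $i[H,A]$ into

$$\mathcal L^\dagger A=i[H,A]+\sum_\sigma\big(\Gamma_L\mathcal D_{c^\dagger_{1\sigma}}+\Gamma_R\mathcal D_{c_{2\sigma}}\big)A,\qquad \mathcal D_cA=c^\dagger Ac-\tfrac12\{c^\dagger c,A\}. \tag{4}$$

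This is the infinite-bias generator [7]. The remaining terms are $i\sqrt{\Gamma_R}\,Xb+{\rm H.c.}$ and $-i\sqrt{\Gamma_L}\,bX+{\rm H.c.}$

For a reservoir with occupation $n(\omega)$, Wick's theorem gives $\langle Xb_\omega\rangle=n\langle\{X,b_\omega\}\rangle$ and $\langle b_\omega X\rangle=(1-n)\langle\{X,b_\omega\}\rangle$. Together with (3) this yields the exact equation

$$\frac{d\langle A\rangle}{dt}=\langle\mathcal L^\dagger A\rangle-\sum_{j\sigma}\frac{\Gamma_j}{\pi}\int d\omega\,w_j(\omega)\,{\rm Re}\,\hat g_{j\sigma}(\omega), \tag{5}$$

where

$$g(\tau)=\langle\{X(t),c(t-\tau)\}\rangle,\qquad \hat g(\omega)=\int_0^te^{-i\omega\tau}g(\tau)\,d\tau .$$

Equation (5) is the Meir–Wingreen formula [12] written for a general observable. Instead of being decoupled, the Green's function $g$ will be estimated using three exact properties.

- First, equation (3) gives $\sqrt{\Gamma_j}\,|\int\phi g|\le2\|X\|\,\|\phi\|_2$ for every $\phi$. Thus $g$ is square integrable, uniformly in $t$.

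- Secondly, $b^{\rm out}$ drops out when the second form of (2) is used to differentiate $g$. Therefore
$$g'(\tau)=\langle\{X(t),Y(t-\tau)\}\rangle,\qquad Y=i[c,H]-\tfrac12\Gamma_jc .$$

- Thirdly, integrating (2) gives $\|c(t)-c(s)\|\le(2\|H\|+\Gamma_j/2)|t-s|+\sqrt{\Gamma_j|t-s|}$. Since $Y$ is a bounded polynomial in the dot operators, $\|Y(t)-Y(s)\|=O(|t-s|^{1/2})$.

Consequently there is an $M=O(\|A\|)$ such that

$$|g|,\ |g'|,\ \|g\|_2\le M,\qquad |g'(\tau)-g'(\tau')|\le M|\tau-\tau'|^{1/2}. \tag{6}$$

In addition $g(0)$ is real, because $\{[c^\dagger,A],c\}$ is Hermitian.

Now define $\Phi(m)=\int_0^t{\rm Im}[e^{-im\tau}g(\tau)]\,d\tau/\tau$, so that $\Phi'=-{\rm Re}\,\hat g$. A Fermi function is an average of step functions, whence

$$\int w_j\,{\rm Re}\,\hat g\;d\omega=\overline{\Phi(\Lambda_j+\xi)-\Phi(\mu_j+\xi)} . \tag{7}$$

The bar denotes an average over $\xi$ with density $-f'(\xi)$.

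To estimate $\Phi$, take $t\ge1$, $|m|\ge4$ and $\tau_1=\min(t,|m|^3)$. By the Cauchy–Schwarz inequality, the range $\tau>\tau_1$ contributes at most $M|m|^{-3/2}$. On $[0,\tau_1]$ write $g=g(0)+\tau h(\tau)$. The constant term gives $-\frac\pi2g(0)\,{\rm sgn}\,m+O(M/|m|\tau_1)$. Since $h(0)=g'(0)$ and $|h(\tau_1)|\le2M/\tau_1$, integration by parts gives

$$\int_0^{\tau_1}e^{-im\tau}h\,d\tau=\frac{g'(0)}{im}+O\Big(\frac{M}{|m|\tau_1}\Big)+\frac1{im}\int_0^{\tau_1}e^{-im\tau}h'\,d\tau .$$

Here $h(\tau)=\int_0^1g'(x\tau)dx$. The function $\tau h'=g'-h$ therefore vanishes at zero and obeys the Hölder bound in (6) with constant $2M$. With $\lambda=\pi/|m|$ it follows that

$$|h'(\tau)|\le\frac{2M}{\sqrt\tau},\qquad |h'(\tau+\lambda)-h'(\tau)|\le\frac{2M\sqrt\lambda}{\tau+\lambda}+\frac{2M\lambda}{\sqrt\tau\,(\tau+\lambda)} .$$

A shift of $\tau$ by $\lambda$ reverses the sign of $e^{-im\tau}$. Twice the last integral is thus equal to $\int_0^{\tau_1-\lambda}e^{-im\tau}[h'(\tau)-h'(\tau+\lambda)]d\tau$ plus two end pieces of length $\lambda$. Its modulus is at most $M\sqrt\lambda\,[\,8+2\pi+2\ln(1+\tau_1/\lambda)]$. Collecting terms,

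$$\Phi(m)=-\frac\pi2g(0)\,{\rm sgn}\,m-\frac{{\rm Re}\,g'(0)}{m}+O\Big(\frac{M\ln|m|}{|m|^{3/2}}+\frac{M}{|m|t}\Big). \tag{8}$$

Plancherel's theorem bounds the variation of $\Phi$ on $|m|\le4$, so $\Phi=O(M)$ everywhere. Values $|\xi|>W/2$ therefore make an exponentially small contribution to (7). The terms in $g(0)$ cancel, leaving

$$\frac{d\langle A\rangle}{dt}=\langle\mathcal L^\dagger A\rangle-\sum_{j\sigma}2\kappa_j\,{\rm Re}\,g'_{j\sigma}(0)+O\Big(M\mathcal R+\frac M{Wt}+\frac M\Lambda\Big),\qquad \kappa_j=\frac{\Gamma_j}{2\pi\mu_j}. \tag{9}$$

Only equal-time averages remain, so the equations of motion have closed with a known error.

## II. Single dot

The correction in (9) is a sum over orbitals, and can be evaluated for one dot and its adjoining reservoir at a time. Define

$$KA=\{c,[c^\dagger,A]\}. \tag{10}$$

Anticommutators and commutators of this kind are the fermionic superoperators of Saptsov and Wegewijs [13].

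Any even operator can be written as $A=A_0+cA_1+c^\dagger A_2+(n-\frac12)A_3$, where the $A_k$ do not involve the orbital in question. Then $KA=-A_3$. The dissipators $\mathcal D_c$ and $\mathcal D_{c^\dagger}$ annihilate the first term and multiply the next two by $-\frac12$. They send the last to $-(n-\frac12)A_3\mp\frac12A_3$. Hence

$$[\mathcal D_c,K]=[\mathcal D_{c^\dagger},K]=K,$$

while $K$ commutes with the dissipators of the other orbitals.

Applying the Leibniz rule twice gives

$$K[H,A]=[KH,A]+[H,KA]+Z-Z^\dagger,\qquad Z=\{[c^\dagger,A],[c,H]\}. \tag{11}$$

Since $g'(0)=\langle iZ-\frac12\Gamma_jKA\rangle$, these relations imply

$$-2\,{\rm Re}\,g'(0)=\big\langle\Gamma_jKA+i[H,KA]-iK[H,A]+i[KH,A]\big\rangle=\big\langle[\mathcal L^\dagger,K]A+i[KH,A]\big\rangle .$$

Insert this in (9) and integrate from time $1$ to $t$. Let $\Lambda\to\infty$ at fixed $t$; the Gaussian reservoir states converge, and so does the density matrix of the dots. Dividing by $t$ and letting $t\to\infty$, one finds that every steady state obeys

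$${\rm Tr}\,\bar\rho\,\big(\mathcal L^\dagger A+[\mathcal L^\dagger,\mathcal K]A+i[\delta H,A]\big)=O(\|A\|\mathcal R), \tag{12}$$

where $\mathcal K=\sum_{j\sigma}\kappa_jK_{j\sigma}$ and $\delta H=\mathcal KH$. The map $\mathcal K$ annihilates the hopping term, the current $I$ and the constants. For the Hubbard model,

$$\delta H=-\sum_j\kappa_jU_jN_j+{\rm const}. \tag{13}$$

As a check, consider dot 1 alone and take $A=n_{1\sigma}$. Equation (12) gives $\langle n_{1\sigma}\rangle=1-\Gamma_L/2\pi\mu_L+O(\mathcal R)$. The deficit is the weight of the Lorentzian tail above $\mu_L$, and (13) is its Hartree potential. It also agrees with the large-bias limit of the first-order shift in Ref. [3]. Here, however, no expansion in $U_j$ or $\Gamma_j$ has been made.

## III. Two dots

The generator $\mathcal L$ has a unique stationary state $\rho_\infty$. Otherwise, the positive and negative parts of a difference of two stationary states would be stationary with orthogonal supports. The support of a stationary state is invariant under the operators $c^\dagger_{1\sigma}$ and $c_{2\sigma}$. These anticommute and are nilpotent, so the support contains their only common null vector, the state $|2,0\rangle$ with dot 1 full and dot 2 empty. Two such supports cannot be orthogonal.

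By uniqueness, $\rho_\infty$ commutes with the total charge and with $S_z$. A common level shift or Zeeman splitting therefore has no effect on $J_\infty={\rm Tr}\,\rho_\infty I$. Uniqueness also means that the range of $\mathcal L^\dagger$ contains every operator with zero average in $\rho_\infty$.

Equation (12) shows that ${\rm Tr}\,\bar\rho\,\mathcal L^\dagger B=O(\|B\|/W)$ for every even $B$, so $\bar\rho=\rho_\infty+O(1/W)$. Now choose $A$ to solve $\mathcal L^\dagger A=I-J_\infty$. Then $[\mathcal L^\dagger,\mathcal K]A=\mathcal L^\dagger\mathcal KA$, whose average is $O(W^{-2})$. Thus

$$J=J_\infty-i\,{\rm Tr}\,\rho_\infty[\delta H,A]+O(\mathcal R).$$

The infinite-bias stationary state of $H+\delta H$ satisfies (12) with neither the commutator term nor the error, so its current has the same expansion. Therefore $J=J_\infty[H+\delta H]+O(\mathcal R)$ for any $H_0$ conserving $N_1$ and $N_2$. For the Hubbard model this reads

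$$\boxed{\,J=J_\infty(\Delta_{\rm eff})+O(W^{-3/2}\ln W)\,} \tag{14}$$

with

$$\Delta_{\rm eff}=\Delta-\frac1{2\pi}\Big(\frac{\Gamma_LU_1}{\mu_L}+\frac{\Gamma_RU_2}{|\mu_R|}\Big). \tag{15}$$

At order $1/W$, all higher-order tunnelling processes affect the current only through this shift of the detuning.

Next, $J_\infty$ will be calculated for $U_1=U_2=U$. The stationary state is then the two-site case of the matrix product solution of Popkov and Prosen [9], from which the factorised form below is taken. An explicit current is needed, so the solution is verified directly.

Put $r=\Gamma_L/\Gamma_R$, and write the unnormalised state as $r^{N_1+N_2}$ times the following blocks.

- The empty state, the full state and each triplet state have weight 1.

- For each spin, the one-electron states $c^\dagger_{j\sigma}|0\rangle$ ($j=1,2$) carry the matrix $\begin{pmatrix}x&z\\z^*&1\end{pmatrix}$. So do the three-electron states $c^\dagger_{1\sigma}c^\dagger_{2\sigma}c^\dagger_{j\bar\sigma}|0\rangle$.

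- The singlets $c^\dagger_{1\uparrow}c^\dagger_{1\downarrow}|0\rangle$, $2^{-1/2}(c^\dagger_{1\uparrow}c^\dagger_{2\downarrow}+c^\dagger_{2\uparrow}c^\dagger_{1\downarrow})|0\rangle$ and $c^\dagger_{2\uparrow}c^\dagger_{2\downarrow}|0\rangle$ carry a $3\times3$ matrix $s$.

The equations $\mathcal L\rho=0$ hold identically for the empty, full and triplet states. The others are

$$\begin{aligned}
2V\,{\rm Im}\,z&=2\Gamma_L+\Gamma_R-\Gamma_Ls_{33}=\Gamma_R-\Gamma_Lx+\tfrac12\Gamma_L(s_{22}+3),\\
\big[i\Delta+\tfrac12(3\Gamma_L+\Gamma_R)\big]z&=iV(x-1)+\Gamma_Ls_{23}/\sqrt2,\\
\sqrt2V\,{\rm Im}\,s_{12}&=\Gamma x,\qquad \sqrt2V\,{\rm Im}\,s_{23}=\Gamma s_{33},\\
2\sqrt2V\,{\rm Im}(s_{12}-s_{23})&=\Gamma(s_{22}-1),\\
\big[i(\Delta+U)+\tfrac12\Gamma\big]s_{12}&=i\sqrt2V(s_{11}-s_{22}+s_{13})+\sqrt2\,\Gamma z,\\
\big[i(\Delta-U)+\tfrac32\Gamma\big]s_{23}&=i\sqrt2V(s_{22}-s_{33}-s_{13}),\\
(2i\Delta+\Gamma)s_{13}&=i\sqrt2V(s_{12}-s_{23}),
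\end{aligned}\tag{16}$$

together with the first two lines with $L$ and $R$ interchanged, which describe three electrons.

Define $\zeta=(\Delta+i\Gamma/2)/V$, $\eta=\zeta+U/V$, $p=|\zeta|^2$ and $q=|\eta|^2$. Substitution shows that (16) is solved by

$$z=\zeta,\qquad x=1+p,\qquad s=\Omega\Omega^\dagger,\qquad \Omega=\begin{pmatrix}1&\sqrt2\zeta&\zeta\eta\\0&1&\sqrt2\zeta\\0&0&1\end{pmatrix}. \tag{17}$$

The trace of this state is $(1+r)^4+2r(1+r)^2p+r^2pq$. Its unnormalised current is

$$4V(r+r^3)\,{\rm Im}\,z+2\sqrt2Vr^2\,{\rm Im}(s_{12}+s_{23})=2\Gamma r\,[(1+r)^2+rp].$$

Hence

$$J_\infty=\frac{2\Gamma_L\Gamma_R}{\Gamma}\,\frac{1+P}{1+2P+PQ}, \tag{18}$$

where

$$P=\frac{\Gamma_L\Gamma_R}{\Gamma^2V^2}\Big(\Delta^2+\frac{\Gamma^2}4\Big),\qquad Q=\frac{\Gamma_L\Gamma_R}{\Gamma^2V^2}\Big((\Delta+U)^2+\frac{\Gamma^2}4\Big).$$

For $U=0$ this is the Lorentzian peak of Ref. [2], counted once for each spin. Differentiation gives

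$$-\frac{\partial J_\infty}{\partial\Delta}=\frac{4\Gamma_L^2\Gamma_R^2}{\Gamma^3V^2}\,\frac{\Delta(1+Q)+(\Delta+U)P(1+P)}{(1+2P+PQ)^2}. \tag{19}$$

Now apply a bias $v$ as $\mu_L=\alpha v$ and $\mu_R=-(1-\alpha)v$, with $0<\alpha<1$. Equation (14) becomes

$$\boxed{\,J(v)=J_\infty+\frac{\beta}{v}+O(v^{-3/2}\ln v),\qquad \beta=-\frac U{2\pi}\Big(\frac{\Gamma_L}\alpha+\frac{\Gamma_R}{1-\alpha}\Big)\frac{\partial J_\infty}{\partial\Delta}\,} \tag{20}$$

Suppose that $U\ne0$ and $U\Delta\ge0$. The numerator in (19) then has the sign of $U$, so $\beta>0$ and the current approaches saturation from above. More precisely, there is a constant $C$ such that

$$J(v')<J(v)\quad\text{for all large } v \text{ and all } v'\ge v+C\sqrt v\,\ln v .$$

If $U\Delta\le0$, the same holds for the magnitude of the current under reversed bias, since reversal interchanges the dots and changes the sign of $\Delta$. For $U=0$, the Landauer formula shows that the current is monotonic.

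**For equal charging energies, NDC therefore occurs if and only if $U\neq0$.** This holds for every $V\ne0$, every $\Gamma_L,\Gamma_R>0$, every detuning and Zeeman splitting, and every $T\ge0$. In particular, it holds for two identical, symmetrically coupled dots.

The same conclusion follows if $\mu_R$ is held fixed, as in Ref. [2], provided that it is sufficiently negative. When $U\ne0$ and $U\Delta\ge0$, raising $\mu_L$ from $|\mu_R|$ to $2|\mu_R|$ lowers the current by an amount of order $1/|\mu_R|$, which exceeds the error in (14).

For unequal $U_1,U_2>0$, equation (14) gives NDC whenever $\partial_\Delta J_\infty<0$. This is always the case at sufficiently large $\Delta$, for three reasons.

- $J_\infty$ is a rational function of $\Delta$, by Cramer's rule.

- It is positive. Indeed $J_\infty=\Gamma_L\langle2-N_1\rangle=\Gamma_R\langle N_2\rangle$ can vanish only in the state $|2,0\rangle$, which is not stationary.

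- It tends to zero as $\Delta\to\infty$. Dividing $\mathcal L\rho_\infty=0$ by $\Delta$ shows that any limiting state commutes with $N_1$, and so carries no current.

Equation (20) also provides a test of the decoupling in Ref. [2]. At order $V^2$, put $\ell(x)=2V^2\Gamma/(x^2+\Gamma^2/4)$, so that $J_\infty=\ell(\Delta+U)$. The exact correction is $-(\kappa_1-\kappa_2)\,U\ell'(\Delta+U)$. The probabilistic Green's functions instead transfer a weight $\kappa_1-\kappa_2$ to the detuning $\Delta$, giving $(\kappa_1-\kappa_2)[\ell(\Delta)-\ell(\Delta+U)]$. The two agree to first order in $U$, but have opposite signs for $-U<\Delta<-U/2$.

Finally, the greatest possible height of the current peak will be determined. Bounds of this kind are known for non-interacting particles [14]. Here the model can be much more general than (1). Let each dot have $\nu$ orbitals $c_{j\sigma}$ coupled as in (1) and (4), and any finite number of further orbitals. Let $H_0$ be an arbitrary many-body Hamiltonian that conserves the total charge of each dot.

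Take any even stationary state $\rho$ of $\mathcal L$ with current $J=\nu y>0$, and define $C_{jk}=\nu^{-1}\sum_\sigma\langle c^\dagger_{k\sigma}c_{j\sigma}\rangle$. Charge conservation gives

$$C_{11}=1-y/\Gamma_L,\qquad C_{22}=y/\Gamma_R,\qquad {\rm Im}\,C_{12}=y/2V .$$

Let $\gamma$ be the Gaussian state that has correlation matrix $C$ for each $\sigma$ and is maximally mixed on the further orbitals. Evolve both states for a time $u$ with the dissipators alone, obtaining $\rho_u$ and $\gamma_u$. This evolution preserves Gaussian states and gives closed linear equations for $C$. Consequently $\gamma_u$ and $\rho_u$ share the same matrix $C(u)$, and their relative entropy equals $S(\gamma_u)-S(\rho_u)$, where $S$ is the von Neumann entropy.

Relative entropy cannot increase under a quantum channel [15]. This use of a Gaussian reference state is borrowed from quantum information theory [16]. Furthermore, stationarity of $\rho$ implies $\rho_u=e^{iuH}\rho\,e^{-iuH}+O(u^2)$. Unitary rotations preserve entropy, so Fannes' continuity bound [17] gives

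$$S(\gamma_u)-S(\gamma)\le S(\rho_u)-S(\rho)=O(u^2|\ln u|). \tag{21}$$

The interaction has dropped out.

The eigenvalues of $C$ are $\bar n\pm\varrho$, with $\varrho^2=\frac14(C_{11}-C_{22})^2+|C_{12}|^2>0$. Up to a constant, $S(\gamma_u)$ is $\nu$ times the sum of their binary entropies. At $u=0$,

$$\dot C_{11}=-\dot C_{22}=y,\qquad \dot C_{12}=-\tfrac12\Gamma C_{12},$$

so $\bar n$ is constant to first order. If $\dot\varrho$ were negative, strict concavity of the binary entropy would make $S(\gamma_u)$ grow at least linearly in $u$, contradicting (21). Therefore

$$0\le\frac{d\varrho^2}{du}=(C_{11}-C_{22})\,y-\Gamma|C_{12}|^2\le\Big(1-\frac y{\Gamma_L}-\frac y{\Gamma_R}\Big)y-\frac{\Gamma y^2}{4V^2},$$

which is equivalent to

$$\boxed{\,J_\infty\le\nu\,\frac{V^2\Gamma}{\Gamma^2/4+V^2\Gamma^2/\Gamma_L\Gamma_R}\,} \tag{22}$$

The right-hand side is $\nu$ times the non-interacting peak of Ref. [2] at $\Delta=0$. It is attained for $H_0=0$, so the bound is sharp.

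For one orbital per spin, $\delta H$ also conserves $N_1$ and $N_2$. The bound therefore holds at finite bias up to $O(\mathcal R)$. It need not hold on the lower current plateaus, where inter-dot repulsion can give a larger current [4].

## IV. Summary

At large bias, the current through two interacting dots equals the infinite-bias current at a shifted detuning, with an error $O(W^{-3/2}\ln W)$. This is valid to all orders in the interaction and the couplings, and at any temperature. For equal charging energies the current is given in closed form by (14), (15) and (18), and any non-zero interaction produces negative differential conductance in at least one direction of the bias.

The non-interacting resonant peak is a sharp upper bound on the saturation current, for all interactions that conserve the charge of each dot.

The results assume wide bands and are asymptotic in the bias. They do not locate the onset of the negative differential conductance, and they do not concern the Ohmic conductance.
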